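\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\DeclareMathOperator{\Spec}{Spec}

\title[Dr\'ezet's theorem on primitive multiple curves]
{An elementary proof of Dr\'ezet's theorem on primitive multiple curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dr\'ezet proved that a projective primitive multiple curve is an
infinitesimal neighbourhood of a fibre in a family of smooth curves if and
only if the ideal sheaf of its reduced curve is trivial. We give a short
proof that writes down the family. We map the multiple curve to the plane,
perturb one equation while keeping its nodes, and blow up the nodes. The proof
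uses no classification of multiple curves, no Hilbert scheme or moduli space,
and no obstruction theory or algebraization theorem. It works in every
characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field. A \emph{primitive multiple curve}
\cite{BF} is a Cohen--Macaulay scheme $Y$ of finite type over $k$, locally
embeddable in a smooth surface, such that $C=Y_{\rm red}$ is a smooth
irreducible curve. As in \cite{D13}, we assume that $C$ is projective. At each
closed point $q$ we have
\begin{equation}\label{local}
\cO_{Y,q}=R/(z^n),\qquad \cO_{C,q}=R/(z),
\end{equation}
where $R$ is a local ring of a smooth surface, because an unmixed ideal of $R$
with radical $(z)$ is a power of $(z)$. The integer $n$ is the
\emph{multiplicity} of $Y$, and we assume $n\ge2$. Let $\cI$ be the ideal
sheaf of $C$ in $Y$. It is a line bundle on the subscheme $C_{n-1}$ defined by
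$\cI^{n-1}$.

\begin{theorem}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\cI$ is the trivial line bundle on $C_{n-1}$.
\item[(b)] There are a smooth connected algebraic curve $T$, a closed point
$o\in T$, and a smooth projective family $\cD\to T$ of irreducible curves,
such that $Y$ is isomorphic to the $n$-th infinitesimal neighbourhood
$\cD\times_T\Spec(\cO_{T,o}/\mathfrak m_o^n)$ of the fibre $\cD_o$.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
For $k=\mathbb C$ this is the main theorem of Dr\'ezet
\cite[Th\'eor\`eme 1.2.1]{D13}. His is the only proof I know in the
literature, and it is the one cited in later work such as
\cite[\S1.1]{D14}. It is an induction on $n$. The case $n=2$ uses Bayer and
Eisenbud's classification of ribbons \cite{BE}. The inductive step uses the
parametrization of primitive multiple curves in \cite{D07}. Through cocycle
and Ext computations with sheaves of differentials, it compares this
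parametrization with the Kodaira--Spencer map of a family obtained from the
existence and smoothness of a Hilbert scheme \cite[Proposition 4.3.1]{D13}.

There is also a shortcut that an expert will see. Condition (a) makes $Y$ a
flat deformation of $C$ over $k[t]/(t^n)$ (Step~1 below). One can then quote
that a suitable Hilbert scheme, or the moduli stack of curves, is algebraic
and smooth. This leaves both real difficulties inside the quoted theorems:
the deformation must be continued to all orders, and the continuation must be
made algebraic.

\subsection*{What is new}
The new contribution is the proof. It needs none of the results just
mentioned. Both difficulties are settled at once by the invertibility of one
block triangular matrix, and the multiplicity is not raised one step at a
time. The base $T$ and the family $\cD$ are given by explicit equations. The
argument also gives the theorem over any algebraically closed field.

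The ideas in Step~4 are classical. The independence of the conditions imposed
by nodes and the Jacobian computation come from the theory of Severi varieties
\cite[Anhang F]{S}; see also \cite[Chapter 1]{HM} and \cite{T}. Plane models
have likewise been used to lift curves to characteristic zero, an idea I know
from work of Popp \cite{P}. We prove what we need and use no result from these
sources.

\section{Preliminaries}

Besides general tools such as the Jacobian criterion and semicontinuity, we
use three textbook facts about a smooth irreducible projective curve $C$ of
genus $g$. They hold in every characteristic, and none concerns families or
nonreduced curves.

\begin{enumerate}
\item[(F1)] A line bundle on $C$ of degree $>2g-2$ has $H^1=0$. One of degree
$>2g$ is very ample \cite[IV.1.3.4, IV.3.2]{H}.
\item[(F2)] If $C\subset\PP^r$ with $r\ge3$, some linear projection with
centre disjoint from $C$ maps $C$ birationally onto a plane curve whose only
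singularities are nodes \cite[IV.3.5, IV.3.10]{H}.
\item[(F3)] If this plane curve has degree $d$ and $\delta$ nodes, then
$g=\binom{d-1}{2}-\delta$. Its strict transform in the blow-up of the nodes is
smooth \cite[IV.3.11.1, Ex.~I.5.6]{H}.
\end{enumerate}

Put $A=k[t]/(t^n)$. A bar denotes reduction modulo $t$. An $A$-module, or a
sheaf of $A$-modules, $N$ is \emph{flat} if
$t^i\colon N/tN\to t^iN/t^{i+1}N$ is bijective for $0\le i<n$. (This agrees
with the usual notion, but we need only this form.)

\begin{lemma}
If $N$ is flat, an $A$-linear map $M\to N$ that is an isomorphism modulo $t$
is an isomorphism.
\end{lemma}

\begin{proof}
For $i<n$ the composite
$M/tM\twoheadrightarrow t^iM/t^{i+1}M\to t^iN/t^{i+1}N$ is bijective, so its
second arrow is bijective. The $t$-adic filtrations are finite.
\end{proof}

\section{Proof of the theorem}

Assume (b), and let $t$ be a local parameter of $T$ at $o$. It is a
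nonzerodivisor along $\cD_o$, so multiplication by $t$ is an isomorphism from
$\cO_{C_{n-1}}=\cO_\cD/(t^{n-1})$ to $\cI=(t)/(t^n)$. This proves (a), and
applies equally when $T$ is only a germ. From now on assume (a).

\subsection*{Step 1. $Y$ is flat over $A$}
A trivialization of $\cI$ is a global function $t$ on $Y$ that generates
$\cI$. In \eqref{local} it is a unit times $z$. Hence $t^n=0$, and $\cO_Y$ is
a flat sheaf of $A$-algebras with $\cO_Y/t\cO_Y=\cO_C$. Flatness passes to
line bundles on $Y$, to rings of affine open sets, and to completed local
rings. In particular, if $u\in\cO_{Y,q}$ lifts a local parameter of $C$ at
$q$, the Lemma gives $\widehat\cO_{Y,q}=A[[u]]$.

\subsection*{Step 2. A plane equation for $Y$}
Put $d=2g+3$ and fix one pair $q,u$ as above. The local equations $u^d$ near
$q$ and $1$ away from $q$ define a Cartier divisor on $Y$. Its line bundle
$\cL$ restricts to $L=\cO_C(dq)$ on $C$. By (F1) and (F2), three sections of
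$L$ without common zero define a birational morphism
$\nu\colon C\to\Gamma\subset\PP^2$ onto a nodal curve of degree $d$. Choose
coordinates $X_0,X_1,X_2$ so that $(0:0:1)\notin\Gamma$ and the nodes
$\bar p_1,\dots,\bar p_\delta$ lie in $\Aff^2=\{X_0\ne0\}$. We regard forms
as polynomials on $\Aff^2$ by setting $X_0=1$, and write $\nabla$ for the
gradient in the two affine coordinates.

The sheaf $t\cL$ has a finite filtration with quotients $L$, so
$H^1(t\cL)=0$ by (F1). The three sections therefore lift to sections
$s_0,s_1,s_2$ of $\cL$. They define an $A$-morphism
\[
f=(s_0:s_1:s_2)\colon Y\to\PP^2_A
\]
that extends $\nu$.

The morphism $\pi=(s_0:s_1)\colon Y\to\PP^1_A$ is finite, because its
reduction $\bar\pi\colon C\to\PP^1$ is finite, of degree $d$. On each standard
chart of $\PP^1$ the sheaf $\bar\pi_*\cO_C$ is free of rank $d$. Lifting a
basis and applying the Lemma shows that $\cB=\pi_*\cO_Y$ is locally free of
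rank $d$. The characteristic polynomial of the multiplication map
$s_2\colon\cB\to\cB(1)$ is a form of degree $d$,
\[
F=X_2^d+a_1X_2^{d-1}+\dots+a_d,\qquad a_j\in H^0(\PP^1_A,\cO(j)).
\]
By Cayley--Hamilton, $F(s_0,s_1,s_2)=0$. So $\bar F$ is a nonzero form of
degree $d$ vanishing on $\Gamma$, and is therefore an equation of $\Gamma$.

\subsection*{Step 3. The nodes persist over $A$}
We show that each node $\bar p_i$ lifts to a point $p_i\in\Aff^2(A)$ such that
\begin{gather}
F(p_i)=0,\qquad \nabla F(p_i)=0,\label{sing}\\
\text{the ideal of $p_i$ generates an invertible ideal of $\cO_Y$ under $f$.}
\label{inv}
\end{gather}

At the two points of $Y$ above $\bar p_i$, the map $f$ is given by power
series $\alpha\in A[[u]]^2$ and $\beta\in A[[v]]^2$. Modulo $t$ they
parametrize the two transversal branches of the node. Thus
$\alpha(0)\equiv\beta(0)\bmod t$, and $\alpha'(0),\beta'(0)$ is a basis of
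$A^2$.

There are $a,b\in tA$ with $\alpha(a)=\beta(b)$. Indeed, suppose this holds
modulo $t^m$, where $m\ge1$. Adding $t^m\lambda$ to $a$ and $t^m\mu$ to $b$
changes $\alpha(a)-\beta(b)$ by $t^m(\lambda\alpha'(0)-\mu\beta'(0))$ modulo
$t^{m+1}$, so suitable $\lambda,\mu\in k$ make it hold modulo $t^{m+1}$.

Taking $u-a$ and $v-b$ as new parameters, we may assume $\alpha(0)=\beta(0)$.
Call this point $p_i$. The constant and linear terms of the identities
$F(\alpha(u))=0$ and $F(\beta(v))=0$ say that $F(p_i)=0$ and that
$\nabla F(p_i)$ kills the basis $\alpha'(0),\beta'(0)$. This is \eqref{sing}.
One coordinate of $\alpha'(0)$ is a unit, so the coordinates of
$\alpha(u)-p_i$ generate the invertible ideal $(u)$ of $A[[u]]$. The same
holds for $\beta$. At all other points of $Y$ the ideal of $p_i$ generates the
unit ideal. Invertibility can be checked on completed local rings, so
\eqref{inv} follows.

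\subsection*{Step 4. The base curve}
There are forms $G_1,\dots,G_\delta$ of degree $d$ over $k$ with
\begin{equation}\label{interp}
G_i(\bar p_i)=1,\qquad G_j(\bar p_i)=0\quad(j\neq i).
\end{equation}
To see this, let $\Delta\subset C$ consist of the $2\delta$ points above the
nodes. The maximal ideal of $k[[u,v]]/(uv)$ is $uk[[u]]\oplus vk[[v]]$, so
the ideal sheaf of the nodes in $\Gamma$ is $\nu_*\cO_C(-\Delta)$. This gives
an exact sequence
\[
0\to\nu_*\bigl(L^d(-\Delta)\bigr)\to\cO_\Gamma(d)\to
\bigoplus_i k_{\bar p_i}\to0 .
\]
By (F3), $L^d(-\Delta)$ has degree $d^2-2\delta=2g-2+3d$, so its $H^1$
vanishes. Hence $H^0(\cO_\Gamma(d))\to k^\delta$ is onto. Every section of
$\cO_\Gamma(d)$ comes from a form, since $H^1(\PP^2,\cO)=0$. This proves
\eqref{interp}.

Lift the coefficients of $F$ from $A$ to $k[t]$ in any way, obtaining a form
$\widetilde F$. Introduce unknown scalars $c_1,\dots,c_\delta$ and unknown
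points $w_1,\dots,w_\delta\in\Aff^2$, and put
\[
\Phi=\widetilde F+c_1G_1+\dots+c_\delta G_\delta .
\]
In the affine space $\Aff^{1+3\delta}$ with coordinates $(t,c,w)$, let $T$ be
the scheme defined by the $3\delta$ equations
\begin{equation}\label{T}
\Phi(w_i)=0,\qquad\nabla\Phi(w_i)=0\qquad(1\le i\le\delta).
\end{equation}
It contains the point $o=(0,0,\bar p_1,\dots,\bar p_\delta)$. By
\eqref{interp} and $\nabla\bar F(\bar p_i)=0$, the Jacobian matrix of
\eqref{T} with respect to $(c,w)$ at $o$ is
\[
\begin{pmatrix}\mathrm{Id}_\delta&0\\
\ast&\operatorname{diag}(H_1,\dots,H_\delta)\end{pmatrix},
\]
where $H_i$ is the Hessian of $\bar F$ at $\bar p_i$. In suitable affine
coordinates centred at a node, $\bar F=xy+(\text{higher terms})$. So each
$H_i$ is invertible, in every characteristic. By the Jacobian criterion, $T$
is a smooth curve near $o$, with local parameter $t$. Replace $T$ by a smooth
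connected affine neighbourhood of $o$ on which the points $w_i$ are distinct.

By \eqref{sing}, $(t,0,p_1,\dots,p_\delta)$ is an $A$-point of $T$. The
corresponding homomorphism $\cO_{T,o}\to A$ sends $t$ to $t$, so it identifies
$A$ with $\cO_{T,o}/\mathfrak m_o^n$. Over this subscheme $\Spec A\subset T$
we have $\Phi=F$ and $w_i=p_i$.

\subsection*{Step 5. The family}
Let $S$ be the blow-up of $\PP^2\times T$ along the disjoint sections $w_i$.
After translation by $w_i$, it is locally the product of $T$ with the blow-up
of $\Aff^2$ at the origin. So $S\to T$ is smooth and projective, and $S_o$ is
the blow-up of $\PP^2$ at the nodes. By \eqref{T} and Taylor's formula, $\Phi$
lies in the square of the ideal of each section. Locally on $S$ we can
therefore write
\[
\Phi=e^2h,
\]
where $e$ is an equation of the exceptional divisor. Define $\cD\subset S$ by
the local equations $h=0$.

The fibre $\cD_o$ is the strict transform of $\Gamma$, a smooth curve by (F3).
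By the Jacobian criterion, $\cD\to T$ is smooth along $\cD_o$. Since it is
proper, it becomes smooth after we shrink $T$ around $o$. Its image is open
and closed, so it is surjective. As $h^0(\cO_{\cD_o})=1$, semicontinuity
\cite[III.12.8]{H} lets us shrink $T$ so that all fibres are connected. They
are then smooth irreducible projective curves.

It remains to identify $Y$. By \eqref{inv} and the universal property of
blowing up \cite[II.7.14]{H}, the map
$f\colon Y\to\PP^2_A\subset\PP^2\times T$ lifts to $j\colon Y\to S$, and
$j^*e$ is a nonzerodivisor. Now
\[
(j^*e)^2\,j^*h=f^*F=0,
\]
so $j^*h=0$. Thus $j$ is an $A$-morphism from $Y$ to
$\cD_A=\cD\times_T\Spec A$. Modulo $t$ it is a birational morphism
$C\to\cD_o$ of smooth projective curves, hence an isomorphism. So $j$ is a
homeomorphism, and $\cO_{\cD_A}\to j_*\cO_Y$ is an isomorphism modulo $t$.
Since $\cO_Y$ is flat, the Lemma shows that $j\colon Y\to\cD_A$ is an
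isomorphism. This proves (b). \qed

\end{document}
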